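\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbf D}
\newcommand{\bch}{\bar{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\cc}[1]{\|#1\|_{\mathrm{CC}}}
\newcommand{\Leb}{\operatorname{Leb}}

\title[Density of the signature of fBm]{A short proof of the density
estimates for the signature of fBm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baudoin, Feng and Ouyang proved that the signature of a fractional Brownian
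motion with $H>1/4$ has a smooth positive density, which satisfies a Gaussian
upper bound and Varadhan estimates. We give a short proof of their theorem.
It uses one smooth loop at which the signature map is a submersion, and the
fact that this map is polynomial. We also obtain a global Gaussian lower
bound, and show that the two controlling distances in the Varadhan estimates
are equal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Background and motivation.}
Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter
$H\in(1/4,1)$. Its signature of order $N$,
\[
S_N(B)_t=1+\sum_{k=1}^N\int_{0<t_1<\dots<t_k<t}
dB_{t_1}\otimes\dots\otimes dB_{t_k},
\]
is defined by rough path theory \cite{CQ,FV} and belongs to the free Carnot
group $\G_N(\R^d)$. Exponential coordinates identify this group with $\R^n$
and its Haar measure with Lebesgue measure. We write $U_t=\log S_N(B)_t$ for
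the signature in these coordinates.

For Brownian motion, the density of $U_t$ was studied by Kusuoka and Stroock
\cite{KS}. The fractional case is due to Baudoin, Feng and Ouyang \cite{BFO},
and their result is used in the study of general hypoelliptic equations
\cite{GOT}. The proof in \cite{BFO} regards $U$ as the solution of a rough
differential equation with unbounded coefficients. It adapts the Malliavin
matrix estimates of \cite{BOZ15,BOZ16} and the positivity criterion of
\cite{BNOT} to that equation, and it constructs Cameron--Martin paths by
fractional calculus. Our purpose is to show that this theory can be bypassed.
After a Gaussian conditioning, what is needed is a bound for the set where a
polynomial in one variable is small, and the inverse function theorem.

\bigskip
\noindent{\bf Main results.}
Let $\nu$ be the homogeneous dimension of the group and $\cc{\cdot}$ its
Carnot--Carath\'eodory norm. Let $\bch$ be the Cameron--Martin space of $B$ on
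$[0,1]$, with norm $\|\cdot\|$, and let $\Psi(x)=\log S_N(x)_1$. We call
$h\in\bch$ \emph{regular} if the differential of $\Psi:\bch\to\R^n$ at $h$ is
onto, that is, if the deterministic Malliavin matrix at $h$ is invertible.
The controlling distances are
\begin{align*}
\dd(u)&=\inf\{\|h\|:\ h\in\bch,\ \Psi(h)=u\},\\
\dd_R(u)&=\inf\{\|h\|:\ h\in\bch,\ \Psi(h)=u,\ h\text{ regular}\}.
\end{align*}

\begin{theorem}\label{th:main}
Let $H\in(1/4,1)$ and $d,N\geq1$. There is a constant $C$ such that the
following hold for all $t>0$ and $u\in\R^n$.
\begin{itemize}
\item[(i)] $U_t$ has a smooth density $p_t$.
\item[(ii)] $p_t(u)\leq C\,t^{-H\nu}\exp\big(-\cc{u}^2/(Ct^{2H})\big)$.
\item[(iii)] $p_t(u)\geq C^{-1}t^{-H\nu}\exp\big(-C\cc{u}^2/t^{2H}\big)$.
\item[(iv)] The density $p^\eps$ of $\Psi(\eps B)$ satisfies
\[
-\tfrac12\dd_R(u)^2\leq\liminf_{\eps\downarrow0}\eps^2\log p^\eps(u)
\leq\limsup_{\eps\downarrow0}\eps^2\log p^\eps(u)\leq-\tfrac12\dd(u)^2 .
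\]
Moreover, $C^{-1}\cc{u}\leq\dd(u)\leq\dd_R(u)\leq C\cc{u}$.
\end{itemize}
\end{theorem}

This is the main result of \cite{BFO}, with a stronger item (iii): that paper
proves strict positivity, and the lower bound in the region $\cc{u}\leq t^H$.
A short additional argument, which is not used for Theorem~\ref{th:main},
gives the following.

\begin{theorem}\label{th:equal}
We have $\dd=\dd_R$, and this function is continuous. In particular,
$\eps^2\log p^\eps(u)\to-\frac12\dd(u)^2$ for every $u\in\R^n$.
\end{theorem}

We comment on the statements and on the origin of the ideas.

\begin{remark}
The arXiv version of \cite{BFO} prints $t^{-\nu/2}$ in place of $t^{-H\nu}$.
Scaling gives $p_t(0)=t^{-H\nu}p_1(0)$, so $H\nu$ is the only exponent for
which (ii) and (iii) can both hold.
\end{remark}

\begin{remark}
The main step is Theorem~\ref{th:smooth}. We place a copy of a regular loop in
each of $m$ disjoint time intervals. Each copy gives a minor of the Malliavin
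derivative. Along the span of the $m$ copies, each minor depends on its own
coordinate only, and it is a polynomial whose leading coefficient is
deterministic and nonzero. Thus the $m$ small ball estimates multiply, however
the increments of $B$ are correlated.

Polynomial small ball estimates were applied to Malliavin determinants in
\cite{NNP}, and a decomposition into blocks was used to obtain negative moments
of high order in \cite{HNTX}. What makes this idea work here is the
combination of Chen's identity, unimodularity and homogeneity.
\end{remark}

\begin{remark}
The link between positivity and submersions goes back to Ben Arous and
L\'eandre \cite{BL}; see \cite{BNOT,IP} for rough equations. A regular path
built from line segments is already used in \cite{BFO}. Sard's theorem and
smooth reparametrization serve a similar purpose in \cite{GOT}. As in
\cite{BFO}, the Varadhan upper bound rests on large deviations and the
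comparison of distances rests on dilations. We prove the two Varadhan bounds
locally uniformly, so that (ii) and (iii) follow from them by scaling.
\end{remark}

\begin{remark}
Both assertions of Theorem~\ref{th:equal} are left open in \cite{BFO}. The
equality $\dd=\dd_R$ is due to L\'eandre \cite{Le} for Brownian motion, and it
is known for elliptic Gaussian rough equations \cite{GeOT}. Our proof follows
the classical idea of inserting a small regular loop.
\end{remark}

\begin{remark}
Every Carnot group is the image of a free one under a homomorphism that is
linear and graded in exponential coordinates. After composing $\Psi$ with this
map, the proofs below apply unchanged to any Carnot group.
\end{remark}

Section 2 collects the standard facts that we use. Items (i), (ii) and (iii)
of Theorem~\ref{th:main} are proved in Sections 3, 4 and 5. Section 6 contains
the proofs of item (iv) and of Theorem~\ref{th:equal}.

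\section{Preliminaries}

\subsection{Free Carnot groups}
We refer to \cite[Chapter 7]{FV} for this subsection. Choose a basis of the Lie
algebra of $\G_N(\R^d)$ adapted to its grading, and let $w_i\in\{1,\dots,N\}$
be the degree of the $i$-th basis vector. Then $\nu=\sum_iw_i$, and the
dilations are $\Delta_\lambda u=(\lambda^{w_i}u^i)_{i\leq n}$. The norm
$\cc{\cdot}$ is continuous, vanishes only at $0$, and satisfies
$\cc{\Delta_\lambda u}=\lambda\cc{u}$ for $\lambda>0$. Its closed balls are
compact and form a basis of neighborhoods of $0$.

Let $\star$ be the group law on $\R^n$. By the Baker--Campbell--Hausdorff
formula, $(u\star v)^i-u^i-v^i$ is a polynomial in coordinates of degree less
than $w_i$. Hence \emph{left and right translations have Jacobian determinant
one}.

For a path $x$ of finite $q$-variation with $q<2$, let $\Psi_{s,t}(x)$ be its
log-signature over $[s,t]$, defined by Young integration. Thus
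$\Psi=\Psi_{0,1}$. The log-signature is continuous in $q$-variation and
invariant under reparametrization. It depends only on the increments of $x$ in
$[s,t]$ and satisfies Chen's identity
$\Psi_{r,t}=\Psi_{r,s}\star\Psi_{s,t}$. Its $i$-th coordinate is a homogeneous
polynomial of degree $w_i$ in $x$. A line segment with increment $a$ has
log-signature $a\in\R^d\subset\R^n$. Chow's theorem
\cite[Theorem 7.28]{FV} states that every point of $\R^n$ is a finite product
of elements of $\R^d$.

\subsection{The Cameron--Martin space}
We take $B$ to be the coordinate process on $\Omega=C_0([0,1];\R^d)$. A path
$h\in\Omega$ belongs to $\bch$, with $\|h\|\leq M$, if and only if
\begin{equation}\label{eq:dual}
\Big|\int f\cdot dh\Big|\leq M\Big\|\int f\cdot dB\Big\|_{L^2(\PP)}
\quad\text{for all step functions }f.
\end{equation}
Let $\mathcal C$ be the space of paths $z\in\Omega$ with
$\dot z\in C_c^\infty((0,1);\R^d)$. We extend them to $\R$ as constants on each
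side of $[0,1]$. The spectral representation of $B$ \cite{PT} reads
$\E|\int f\cdot dB|^2=c_H\int_\R|\hat f(\lambda)|^2|\lambda|^{1-2H}d\lambda$.
By Plancherel's identity, Cauchy--Schwarz and \eqref{eq:dual}, we get
$\mathcal C\subset\bch$ and
\begin{equation}\label{eq:fourier}
\|z\|^2\leq C_H\int_\R|\widehat{\dot z}(\lambda)|^2|\lambda|^{2H-1}d\lambda
<\infty,\qquad z\in\mathcal C .
\end{equation}

Let $E\subset\bch$ be a finite-dimensional subspace with orthonormal basis
$(e_a)$. Put $\xi=\sum_aI(e_a)e_a$, where $I$ is the Wiener integral, so that
$\E[I(h)B_t]=h(t)$. Then $B-\xi$ is uncorrelated with each $I(e_a)$. Hence
\begin{equation}\label{eq:split}
B=Y+\xi,\qquad \xi\text{ is standard Gaussian in }E
\text{ and independent of }Y .
\end{equation}

\subsection{Signature of the fractional Brownian motion}
We use two results on Gaussian rough paths. Let $x^{(r)}$ be the piecewise
linear interpolation of $x$ on the grid of mesh $2^{-r}$.

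\begin{proposition}\label{prop:lift}
The space $\bch$ embeds continuously in the paths of finite $q$-variation, for
some $q<2$. There is a Borel set $\Omega_0\subset\Omega$ of full measure such
that $ax+h\in\Omega_0$ for all $a\in\R$, $x\in\Omega_0$, $h\in\bch$, and such
that
\[
\Psi_{s,t}(x):=\lim_{r\to\infty}\Psi_{s,t}(x^{(r)})
\]
exists for all $x\in\Omega_0$ and dyadic $s\leq t$. This limit is the Young
log-signature for $x\in\bch$, and $\Psi(B)=U_1$ almost surely.
\end{proposition}

The embedding is proved in \cite{FV06}. Since $H>1/4$, one can choose
$p\in(\max(2,1/H),4)$ and $q$ with $1/p+1/q>1$. Then $\Omega_0$ is the set of
$x$ for which the lifts of $x^{(r)}$ converge in $p$-variation. It has full
measure by \cite{CQ} (by Young's theory if $H>1/2$). It is stable by the
continuity of dilations and Young translations of rough paths; see
\cite[Section 9.4.6 and Lemma 15.58]{FV}.

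\begin{proposition}\label{prop:ldp}
The sets $\{\dd\leq a\}$, $a<\infty$, are compact. For every closed
$F\subset\R^n$,
\[
\limsup_{\eps\downarrow0}\eps^2\log\PP(\Psi(\eps B)\in F)
\leq-\tfrac12\inf_F\dd^2 .
\]
\end{proposition}

Indeed, the rough path above $\eps B$ satisfies a large deviation principle in
$p$-variation with good rate function $\frac12\|h\|^2$ (\cite{MS},
\cite[Theorem 15.55]{FV}). The log-signature is a continuous function of the
rough path, so the contraction principle applies.

Chen's identity and the dependence on increments pass to the limit in
Proposition~\ref{prop:lift}. So does the polynomial structure, because
pointwise convergence of polynomials of bounded degree in finitely many
variables implies convergence of their coefficients. This gives the property
on which all our arguments rest:
\begin{itemize}
\item[(P)] \emph{For $x\in\Omega_0$ and a finite-dimensional $E\subset\bch$,
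the function $(a,z)\mapsto\Psi^i_{s,t}(ax+z)$ is a homogeneous polynomial of
degree $w_i$ on $\R\times E$.}
\end{itemize}
We write $\partial_\ell\Psi(x)=\frac{d}{ds}\Psi(x+s\ell)|_{s=0}$ for
$\ell\in\bch$. Convergence of coefficients also shows that this is the limit
of the same derivative for the map $x\mapsto\Psi(x^{(r)})$.

By (P), $\Psi(\lambda x)=\Delta_\lambda\Psi(x)$. Consequently, for $\lambda>0$,
\begin{equation}\label{eq:homog}
\dd(\Delta_\lambda u)=\lambda\,\dd(u),\qquad
\dd_R(\Delta_\lambda u)=\lambda\,\dd_R(u).
\end{equation}
By self-similarity, $U_t$ has the law of $\Delta_{t^H}U_1$. So once $p_1$ is
known to exist,
\begin{equation}\label{eq:scaling}
p^\eps(u)=\eps^{-\nu}p_1(\Delta_{1/\eps}u),\qquad
p_t(u)=t^{-H\nu}p_1(\Delta_{t^{-H}}u).
\end{equation}
It therefore suffices to prove (i), (ii) and (iii) for $t=1$.

\subsection{Malliavin calculus}
We regard the Malliavin derivative $\D$ as $\bch$-valued. The coordinates of
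$\Psi(B^{(r)})$ are polynomials of degree at most $N$ in finitely many Gaussian
variables. On a finite sum of Wiener chaoses, convergence in probability
implies convergence in $L^2$ \cite[Theorem 6.12]{Ja}, and hence in every
Sobolev space $\mathbb D^{k,p}$. Thus $U_1^i\in\mathbb D^\infty$, and for each
$\ell\in\bch$,
\begin{equation}\label{eq:DU}
\langle\D U_1^i,\ell\rangle=\partial_\ell\Psi^i(B)\quad\text{almost surely}.
\end{equation}
Let $\gamma=(\langle\D U_1^i,\D U_1^j\rangle)_{i,j\leq n}$. Malliavin's
criterion \cite[Proposition 2.1.5]{Nu} states that if $(\det\gamma)^{-1}$ has
moments of all orders, then $U_1$ has a density in the Schwartz class.

\section{Existence of density}

We first construct the regular loop that is used throughout the paper.

\begin{lemma}\label{lem:loop}
There are a finite-dimensional subspace $E_0\subset\mathcal C$ and a path
$\sigma\in E_0$ such that $\Psi(\sigma)=0$ and $\Psi|_{E_0}$ is a submersion at
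$\sigma$.
\end{lemma}

\begin{proof}
Let $\Theta_r(a_1,\dots,a_r)=a_1\star\dots\star a_r$ for $a_j\in\R^d$. By
Chow's theorem the images of the maps $\Theta_r$ cover $\R^n$. By Sard's theorem
their critical values form a null set. So some $\Theta_r$ is a submersion at
some point $(a_1,\dots,a_r)$. Since right translations are diffeomorphisms,
$\Theta_{2r}$ is a submersion at $(a_1,\dots,a_r,-a_r,\dots,-a_1)$, where its
value is $0$.

Take a smooth nondecreasing $\phi:\R\to[0,1]$ that equals $0$ near
$(-\infty,0]$ and $1$ near $[1,\infty)$. The path
$t\mapsto\sum_{j\leq2r}b_j\phi(2rt-j+1)$ lies in $\mathcal C$, depends linearly
on $b\in(\R^d)^{2r}$, and has log-signature $\Theta_{2r}(b)$. Let $E_0$ be the
space of these paths.
\end{proof}

\begin{theorem}\label{th:smooth}
The variable $(\det\gamma)^{-1}$ has moments of all orders. Hence $p_1$ exists
and belongs to the Schwartz class, and Theorem~\ref{th:main}\,(i) holds.
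\end{theorem}

\begin{proof}
Put $\kappa=\nu-n$. If $\kappa=0$, then $U_1=B_1$ and there is nothing to
prove. Assume $\kappa\geq1$, and choose $\ell_1,\dots,\ell_n\in E_0$ with
\[
c_0:=\det\big(\partial_{\ell_1}\Psi(\sigma),\dots,
\partial_{\ell_n}\Psi(\sigma)\big)\neq0 .
\]
Let $m$ be a power of $2$ and $t_j=j/m$. For $z\in\mathcal C$ and
$1\leq j\leq m$, the path $z^j(t)=z(mt-j+1)$ belongs to $\mathcal C$, moves
only during $[t_{j-1},t_j]$, and satisfies $\Psi(z^j)=\Psi(z)$. Define
\[
J_j(x)=\det\big(\partial_{\ell_1^j}\Psi(x),\dots,
\partial_{\ell_n^j}\Psi(x)\big),\qquad x\in\Omega_0 .
\]
By \eqref{eq:DU} and Cauchy--Schwarz in the exterior power $\Lambda^n\bch$,
\begin{equation}\label{eq:gram}
J_j(B)^2=\big\langle\D U_1^1\wedge\dots\wedge\D U_1^n,\
\ell_1^j\wedge\dots\wedge\ell_n^j\big\rangle^2\leq C_m\det\gamma .
\end{equation}

\smallskip
\noindent{\it Step 1: $J_j(x)$ depends only on the increments of $x$ in
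$[t_{j-1},t_j]$.} For $z\in E_0$, Chen's identity gives
\[
\Psi(x+z^j)=\Psi_{0,t_{j-1}}(x)\star\Psi_{t_{j-1},t_j}(x+z^j)
\star\Psi_{t_j,1}(x).
\]
Translations have Jacobian determinant one. So $J_j$ does not change if $\Psi$
is replaced by $\Psi_{t_{j-1},t_j}$ in its definition.

\smallskip
\noindent{\it Step 2: for every $x\in\Omega_0$, the function
$s\mapsto J_j(x+s\sigma^j)$ is a polynomial of degree $\kappa$ with leading
coefficient $c_0$.} By (P), the entries in the $i$-th row of the determinant
$J_j(ax+s\sigma^j)$ are homogeneous polynomials of degree $w_i-1$ in $(a,s)$.
The determinant is thus homogeneous of degree $\sum_i(w_i-1)=\kappa$. The
coefficient of $s^\kappa$ is its value at $(a,s)=(0,1)$, which is
$J_j(\sigma^j)=c_0$. In particular $\sigma\neq0$.

\smallskip
\noindent{\it Step 3: small ball estimate.} Let $\eta>0$. Factor the polynomial
of Step 2 over $\mathbb C$. If its modulus at $s$ is at most $\eta$, then $s$ is
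within $(\eta/|c_0|)^{1/\kappa}$ of one of its $\kappa$ roots. Therefore
\begin{equation}\label{eq:sublevel}
\Leb\{s\in\R:\ |J_j(x+s\sigma^j)|\leq\eta\}
\leq2\kappa\,(\eta/|c_0|)^{1/\kappa},\qquad x\in\Omega_0 .
\end{equation}
The paths $\sigma^1,\dots,\sigma^m$ are linearly independent. Applying
\eqref{eq:split} to their span, we write $B=Y+\sum_j\xi_j\sigma^j$, where
$(\xi_1,\dots,\xi_m)$ has a bounded density on $\R^m$ and is independent of $Y$.
Almost surely $Y\in\Omega_0$, and $J_j(B)=J_j(Y+\xi_j\sigma^j)$ by Step 1. Given
$Y$, the event $\max_j|J_j(B)|\leq\eta$ therefore confines
$(\xi_1,\dots,\xi_m)$ to a product of $m$ sets of the form \eqref{eq:sublevel}.
Its probability is at most $C_m'\eta^{m/\kappa}$. By \eqref{eq:gram},
\[
\PP(\det\gamma\leq\eta)\leq C_m''\,\eta^{m/(2\kappa)},\qquad\eta>0 .
\]
Since $m$ is arbitrarily large and $\kappa$ is fixed, the theorem follows.
\end{proof}

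\section{Upper bound of the density}

We pass from probabilities to densities with an elementary inequality. For
$k\geq1$, $f\in C^k(\R^n)$ and $\rho>0$,
\begin{equation}\label{eq:taylor}
|f(u)|\leq C_k\Big(\rho^{-n}\int_{|v-u|\leq\rho}|f(v)|\,dv
+\rho^k\|\nabla^kf\|_\infty\Big).
\end{equation}
To see this, reduce to $u=0$ and $\rho=1$ by scaling, and let $Q$ be the Taylor
polynomial of $f$ of order $k-1$ at $0$. Equivalence of norms in finite
dimension gives $|f(0)|=|Q(0)|\leq C\int_{|v|\leq1}|Q|$, and
$|Q-f|\leq C\|\nabla^kf\|_\infty$ on the unit ball.

\begin{proposition}\label{prop:upper}
For every compact $K\subset\R^n$,
\[
\limsup_{\eps\downarrow0}\eps^2\log\sup_Kp^\eps\leq-\tfrac12\inf_K\dd^2 .
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{th:smooth} and \eqref{eq:scaling},
$\|\nabla^kp^\eps\|_\infty\leq C_k\eps^{-\nu-Nk}$ for $\eps\leq1$. Fix
$r,\eta>0$, and let $K_r$ be the closed Euclidean $r$-neighborhood of $K$. For
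small $\eps$, inequality \eqref{eq:taylor} with $\rho=e^{-\eta/\eps^2}$ gives
\[
\sup_Kp^\eps\leq C_k'\Big(e^{n\eta/\eps^2}\,\PP(\Psi(\eps B)\in K_r)
+\eps^{-\nu-Nk}e^{-k\eta/\eps^2}\Big).
\]
By Proposition~\ref{prop:ldp}, the upper limit in the statement is at most
\[
\max\Big(n\eta-\tfrac12\inf_{K_r}\dd^2,\ -k\eta\Big).
\]
Let $k\to\infty$, then $\eta\to0$, then $r\to0$. In the last step
$\inf_{K_r}\dd\to\inf_K\dd$, because the sublevel sets of $\dd$ are compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(ii)]
The norm $\cc{\cdot}$ is bounded on the compact set $\{\dd\leq1\}$. By
\eqref{eq:homog}, there is $c>0$ with
\begin{equation}\label{eq:dlower}
\dd(u)\geq c\,\cc{u},\qquad u\in\R^n .
\end{equation}
Proposition~\ref{prop:upper} now gives $p^\eps\leq e^{-c^2/(4\eps^2)}$ on the
sphere $\{\cc{\cdot}=1\}$, for all $\eps$ below some $\eps_0\leq1$. If
$\cc{u}>1/\eps_0$, take $\eps=1/\cc{u}$ to obtain
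\[
p_1(u)=\eps^\nu p^\eps(\Delta_\eps u)\leq e^{-c^2\cc{u}^2/4}.
\]
For the remaining $u$, use that $p_1$ is bounded.
\end{proof}

\section{Positivity of the density}

We need the submersion theorem in a form that is stable under perturbation.

\begin{lemma}\label{lem:submersion}
Let $E$ be a Euclidean space and let $f:E\to\R^n$ be a $C^1$ map that is a
submersion at $h$. Let $O$ be an open ball centered at $h$. There are
$\theta,c>0$ and an open neighborhood $V$ of $f(h)$ such that every $C^1$ map
$g$ with $\|g-f\|_{C^1(O)}\leq\theta$ has the following properties.
\begin{itemize}
\item[(a)] Every point of $V$ is the image of a point of $O$ at which $g$ is a
submersion.
\item[(b)] $\Leb(O\cap g^{-1}(A))\geq c\Leb(A)$ for every Borel $A\subset V$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a linear map $\pi:E\to\R^{\dim E-n}$ such that $L=(df(h),\pi)$ is
invertible, and put $\tilde g=(g,\pi)$. There is a ball $O'\subset O$, with
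center $h$ and radius $\rho$, on which $\|L^{-1}d\tilde g-\mathrm{Id}\|\leq1/2$
whenever $\theta$ is small enough. By the contraction principle for fixed
points, $L^{-1}\tilde g$ is a diffeomorphism from $O'$ onto a set containing
the open ball of radius $\rho/2$ about $L^{-1}\tilde g(h)$. After decreasing
$\theta$, the set $\tilde g(O')$ therefore contains an open neighborhood
$V\times W$ of $(f(h),\pi h)$ that does not depend on $g$. This proves (a).

The Jacobian determinant of $\tilde g$ on $O'$ is bounded by a constant $M$
independent of $g$. A change of variables gives
$\Leb(A)\Leb(W)\leq M\Leb(O'\cap g^{-1}(A))$, which is (b).
\end{proof}

\begin{proposition}\label{prop:lower}
Let $h\in\bch$ be regular and $\eta>0$. There are $c>0$, $\eps_0\in(0,1]$ and a
neighborhood $V$ of $\Psi(h)$ such that, for $u\in V$ and $\eps\leq\eps_0$,
\[
\dd_R(u)\leq\|h\|+\eta,\qquad
p^\eps(u)\geq c\exp\Big(-\frac{(\|h\|+\eta)^2}{2\eps^2}\Big).
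\]
\end{proposition}

\begin{proof}
Choose a finite-dimensional $E\subset\bch$ containing $h$ such that
$f=\Psi|_E$ is a submersion at $h$. Apply Lemma~\ref{lem:submersion}, with $O$
of radius $\eta$. Item (a) for $g=f$ gives the first inequality.

Write $B=Y+\xi$ as in \eqref{eq:split} and put $g_\eps(z)=\Psi(\eps Y+z)$ for
$z\in E$. Then $\Psi(\eps B)=g_\eps(\eps\xi)$. By (P), $g_\eps(z)$ is almost
surely a polynomial in $(\eps,z)$, so $g_\eps\to f$ in $C^1(O)$ as $\eps\to0$.
For small $\eps$, the event $\|g_\eps-f\|_{C^1(O)}\leq\theta$ thus has
probability at least $1/2$. This event depends only on $Y$. For $\eps\leq1$,
the density of $\eps\xi$ on $O$ is at least
$(2\pi)^{-\dim E/2}e^{-(\|h\|+\eta)^2/(2\eps^2)}$. Conditioning on $Y$ and using
(b), we get
\[
\PP(\Psi(\eps B)\in A)\geq c\,e^{-(\|h\|+\eta)^2/(2\eps^2)}\Leb(A)
\]
for all Borel $A\subset V$. Since $p^\eps$ is continuous, the second inequality
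follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(iii)]
Apply Proposition~\ref{prop:lower} to the loop $\sigma$, with $\eta=1$. Since
$\Psi(\sigma)=0$, there are $r,M,c>0$ such that
\begin{equation}\label{eq:ball}
\dd_R\leq M\quad\text{and}\quad p^\eps\geq ce^{-M^2/\eps^2}
\qquad\text{on }\{\cc{\cdot}\leq r\},\text{ for }\eps\leq\eps_0 .
\end{equation}
Given $u$, take $\eps=\min(\eps_0,r/\cc{u})$. Then
\[
p_1(u)=\eps^\nu p^\eps(\Delta_\eps u)\geq c\,\eps^\nu e^{-M^2/\eps^2}
\geq c\,e^{-(M^2+\nu)/\eps^2}.
\]
It remains to note that $\eps^{-2}\leq\eps_0^{-2}+r^{-2}\cc{u}^2$.
\end{proof}

\section{Varadhan estimate}

\subsection{Varadhan estimate and equivalence of distances}
The last item of the main theorem requires no further work.

\begin{proof}[Proof of Theorem~\ref{th:main}\,(iv)]
The upper limit is bounded by Proposition~\ref{prop:upper} with $K=\{u\}$. For
the lower limit, apply Proposition~\ref{prop:lower} to a regular $h$ with
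$\Psi(h)=u$, let $\eta\to0$, and take the infimum over $h$.

The inequality $\dd\leq\dd_R$ holds by definition, and the lower bound on $\dd$
is \eqref{eq:dlower}. Finally, \eqref{eq:ball} and \eqref{eq:homog} give
$\dd_R(u)\leq(M/r)\cc{u}$ for all $u$.
\end{proof}

\subsection{Equality of the controlling distances}
We make a path regular by adding a small loop near time zero. For $h\in\bch$,
$z\in E_0$ and dyadic $\tau\in(0,1)$, set
\[
h^\tau(t)=\tau^{-H}h(\tau t),\qquad z_\tau(t)=\tau^Hz(t/\tau),
\qquad t\in[0,1].
\]

\begin{lemma}\label{lem:zoom}
There is a constant $C$ such that $\|z_\tau\|\leq C\|z\|$ for all $z\in E_0$ and
all $\tau$. For every $h\in\bch$ we have $h^\tau\in\bch$, and
$\Psi(h^\tau+z)\to\Psi(z)$ as $\tau\to0$ for each $z\in E_0$.
\end{lemma}

\begin{proof}
The integral in \eqref{eq:fourier} is the same for $z_\tau$ as for $z$, and all
norms on $E_0$ are equivalent. This proves the first claim.

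Self-similarity and \eqref{eq:dual} give $\|h^\tau\|\leq\|h\|$ and
$|h(t)|\leq t^H\|h\|$. The paths $t\mapsto\E[B_s^iB_t]$ span a dense subspace of
$\bch$, and each is $O(t^{2H}+t)$ as $t\to0$. Hence $h(t)=o(t^H)$ for every
$h\in\bch$, and $h^\tau\to0$ uniformly. The family $(h^\tau)$ is bounded in
$q$-variation by Proposition~\ref{prop:lift}. By interpolation it tends to $0$
in $q'$-variation for $q<q'<2$, and $\Psi$ is continuous in that topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equal}]
Let $h\in\bch$ satisfy $\Psi(h)=u$, and let $\eta>0$. The maps
\[
g_\tau(z)=\Psi(h^\tau+z)-\Psi(h^\tau),\qquad z\in E_0,
\]
are polynomials of degree at most $N$ that converge pointwise to
$\Psi|_{E_0}$. So they converge in $C^1$ on bounded sets. By homogeneity,
$\Psi|_{E_0}$ vanishes and is a submersion at $\eta\sigma$. For small $\tau$,
Lemma~\ref{lem:submersion}\,(a) yields $z\in E_0$ with
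$\|z-\eta\sigma\|<\eta$ and $g_\tau(z)=0$, at which $g_\tau$ is a submersion.

For every $y\in E_0$, Chen's identity and scaling give
\[
\Psi(h+y_\tau)=\Delta_{\tau^H}\Psi(h^\tau+y)\star\Psi_{\tau,1}(h).
\]
Comparing $y=z$ with $y=0$ shows that $\Psi(h+z_\tau)=u$. Differentiating at
$y=z$ shows that $h+z_\tau$ is regular. Therefore
$\dd_R(u)\leq\|h\|+C\eta(\|\sigma\|+1)$. Letting $\eta\to0$ and taking the
infimum over $h$, we obtain $\dd_R=\dd$.

The function $\dd$ is lower semicontinuous by Proposition~\ref{prop:ldp}, and
$\dd_R$ is upper semicontinuous by Proposition~\ref{prop:lower}. Hence it is
continuous. The value of the limit follows from
Theorem~\ref{th:main}\,(iv).
\end{proof}

\end{document}
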